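\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\overline{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}

\title[Extensions of exponential functors]{An elementary computation of the extensions between classical exponential functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\begin{abstract}
We give a short proof of Touz\'e's description of the $\Ext$-algebras between Frobenius twists of symmetric, exterior and divided powers, over any field of positive characteristic. The nine cases follow from one formula.

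The proof needs no spectral sequence, no theorem on Eilenberg--Mac Lane spaces and no earlier $\Ext$-computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\kk$ be a field of characteristic $p>0$, and let $\PP_\kk$ be Friedlander and Suslin's category of strict polynomial functors \cite{FS}. The symmetric algebra $S$, the exterior algebra $\Lambda$ and the divided power algebra $\Gamma$ are known as the classical exponential functors. Given two of them, $X$ and $Y$, the extensions between their Frobenius twists form an algebra under convolution,
$$\E(X^{(r)},Y^{(s)})(V)=\bigoplus_{h,d,e\ge 0}\Ext^h_{\PP_\kk}\big(X^{d\,(r)},\,Y^{e\,(s)}(V\otimes -)\big)\;,$$
which depends functorially on a vector space $V$.

Six of the nine pairs $(X,Y)$ were treated by Franjou, Friedlander, Scorichenko and Suslin \cite{FFSS}. The other three are $(S,\Lambda)$, $(\Lambda,\Gamma)$ and $(S,\Gamma)$. After work of Akin \cite{A} and Cha{\l}upnik \cite{Ch1}, the complete answer was obtained by Touz\'e \cite[Thms 15.1--15.4]{TBar}. His proof combines Cartan's computation of the homology of Eilenberg--Mac Lane spaces \cite{Cartan}, the collapse of the twisting spectral sequence \cite{TTr}, which rests on the complexes of Troesch \cite{Tr}, and several splitting theorems for filtered algebras.

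Some of these steps can now be replaced by general theorems. The effect of Frobenius twists on $\Ext$ is known for all functors \cite{Ch2,TUniv}, see also \cite{vdK}. There is also a structure theory of exponential functors, which is applied in \cite{TExp} to generalize the computations of \cite{TBar}.

\subsection{}
Our purpose is to prove Touz\'e's result directly. Put $Z_0=S$, $Z_1=\Lambda$, $Z_2=\Gamma$, and define $m$ and $n$ by $X^\sharp=Z_m$ and $Y=Z_n$, where $^\sharp$ denotes duality. Let $U_j$ be the homology of the $j$-fold bar construction of $S$. We show that, as graded functors,
\begin{equation}\label{eq-main}
\E(X^{(t+s)},Y^{(s)})\;\simeq\; U_{m+n}\Big(\bigoplus_{0\le i<p^s} I^{(t+s)}\big\langle (2i+n)p^t+m\big\rangle\Big)\;,
\end{equation}
where $I^{(r)}\langle h\rangle$ is the $r$-th Frobenius twist placed in cohomological degree $h$. We also compute the $U_j$ and the products. This gives:
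\begin{enumerate}
\item[(1)] the four final theorems of \cite{TBar}, with their products and their strict polynomial structure, over every field of positive characteristic (theorem \ref{thm-explicit});
\item[(2)] the functorial homology of all the iterated bar constructions of $S$, which is \cite[Thm 10.14]{TBar} (theorem \ref{thm-bar}).
\end{enumerate}
We do not treat the separate computations over $\mathbb{Z}$ made in \cite[Section 11]{TBar}.

What we take for granted is the Yoneda lemma and the formal properties of $\PP_\kk$ (section \ref{sec-recoll}), the formal properties of the bar construction (section \ref{subsec-barfacts}), and the exactness of the Koszul complex.

\subsection{}
The proof has three ingredients, one for each part of the article.

\subsubsection{Products}
The algebras in the answer are free or cofree on additive functors. We show that an exponential functor with the same underlying functor and the same commutation rule as such an algebra is isomorphic to it. Hence \eqref{eq-main} has to be proved only additively, and no product or sign is carried through a coresolution. The principle that an exponential functor can be recovered from its underlying functor, or from its value on $\kk$, is due to Touz\'e \cite{TExp}. The special case we need has a direct proof.

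\subsubsection{Bar constructions}
By the same principle, it is enough to know the Hopf algebra $U_j(\kk)$. It is obtained by iterating three computations for algebras on one generator. These go back to Cartan \cite{Cartan}, and the version by explicit quasi-isomorphisms is that of \cite{BLPRZ}. To apply bar constructions to complexes without a product, we write them simplicially, following Dold and Puppe \cite{DP}. The relation of this construction to $\Ext$ in $\PP_\kk$ is the subject of \cite{TRingel}.

\subsubsection{Frobenius twists}
We use the Troesch complex for the first twist only, and deduce its exactness from the Koszul complex. The argument adapts a periodicity argument from the modular representation theory of $\mathbb{Z}/p$, see \cite{AF}. Higher twists are then coresolved by mapping cones. The differentials of these cones never have to be known, because the functor $\Hom(X^{(r)},-)$ kills all terms of odd degree. This last observation was made for Troesch complexes in \cite{TTr}.

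\subsection{Conventions}
The letters $V,W$ denote finite dimensional vector spaces. A \emph{functor} is a direct sum $F=\bigoplus_{d\ge 0}w_dF$, where $w_dF$ is a homogeneous strict polynomial functor with finite dimensional values. As in \cite{TBar}, its polynomial degree $d$ is called its \emph{weight}. The groups $\Hom$ and $\Ext$ are computed in $\PP_\kk$ in each weight, and then summed over the weights.

The word \emph{degree} is kept for (co)homological gradings. We write $C[c]$ for $C$ with homological degrees raised by $c$, and $C\langle h\rangle=C[-h]$. A homogeneous element $x$ has degree $|x|$ and weight $w(x)$. A complex is \emph{bounded} if it is so in each weight.

\setcounter{tocdepth}{1}
\tableofcontents

\part{Exponential functors}

The main result of this part is proposition \ref{prop-rigid}, which identifies the products in the rest of the article.

\section{Recollections on functors}\label{sec-recoll}

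We refer to \cite[Section 2]{FS} for the basic theory.

\subsection{Parameters and the Yoneda lemma}
For a functor $F$ we put
$$F^\sharp(V)=F(V^\vee)^\vee,\quad F^{(r)}=F\circ I^{(r)},\quad F_V=F(V\otimes -),\quad F^V=F(V^\vee\otimes -).$$
Duals are taken in each weight and each degree, and they keep that weight and that degree. We have $S^\sharp=\Gamma$, $\Lambda^\sharp=\Lambda$ and $I^{(r)\,\sharp}=I^{(r)}$. The Yoneda lemma gives
$$\Hom(\Gamma^V,F)\simeq F(V)\;,\qquad \Hom(F,S_V)\simeq F^\sharp(V)\;.$$
The second isomorphism sends $f$ to the linear form $F(V^\vee)\to S(V\otimes V^\vee)\to\kk$, where the last arrow is the algebra map extending evaluation. In weight $d$, the functors $\Gamma^{d,V}$ are projective generators and the functors $S^d_V$ are injective cogenerators. If $J$ and $J'$ are injective, so are $J_V$ and $J\otimes J'$.

The parameterized extension groups are the graded functor
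$$\E(F,G)(V)=\Ext^*(F,G_V)\simeq \Ext^*(F^V,G)\;.$$
The isomorphism comes from the adjunction between $V\otimes -$ and $V^\vee\otimes -$, and is compatible with tensor products. We write $\HH(F,G)$ for the part of degree zero. Thus $\HH(F,S)=F^\sharp$ and $\HH(F,G_W)=\HH(F,G)_W$.

\subsection{Multiweights and sums of twists}
The space $F(V_1\oplus\dots\oplus V_u)$ splits according to the weights $(d_1,\dots,d_u)$ in the $u$ variables, and morphisms of functors preserve these \emph{multiweights}. For instance, $\Gamma^d(\kk^u)$ has a basis of divided power monomials, one in each multiweight. Call a monomial \emph{mixed} if it involves at least two variables. The twist $I^{(a)}$ is the quotient of $\Gamma^{p^a}$ whose kernel, on each $\kk^u$, is spanned by the mixed monomials.

A \emph{sum of twists} is a direct sum of graded functors $I^{(a)}\langle h\rangle$, finitely many in each weight. If $T=\bigoplus_j I^{(a_j)}\langle h_j\rangle$ and $F$ is a graded functor, we grade the composite $F(T)$ by adding $\sum d_jh_j$ to the cohomological degree in multiweight $(d_j)$. The operation $F\mapsto F(T)$ is exact, and
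\begin{equation}\label{eq-shift}
(w_dF)(T\langle h\rangle)=(w_dF)(T)\langle dh\rangle\;,\qquad I^{(a)}\big(I^{(r)}\langle h\rangle\big)=I^{(a+r)}\langle p^ah\rangle\;.
\end{equation}
The algebras $S(T)$, $\Lambda(T)$, $\Gamma(T)$ carry their ordinary products, with no sign coming from the grading of $T$.

\section{Extension groups as exponential functors}

\subsection{Definitions and signs}
An \emph{exponential functor} is a graded functor $A$ with an associative unital product, such that $w_0A=\kk$ and such that the inclusions of $V$ and $W$ in $V\oplus W$, followed by the product, give an isomorphism
$$\phi:A(V)\otimes A(W)\xrightarrow{\ \simeq\ }A(V\oplus W)\;.$$
The product is then $A(\mathrm{sum})\circ\phi$, and we define a coproduct by $\Delta=\phi^{-1}\circ A(\mathrm{diag})$. One recovers $\phi^{-1}$ as $(A(\pi_V)\otimes A(\pi_W))\circ\Delta$, where $\pi_V,\pi_W$ are the projections. The dual $A^\sharp$ is an exponential functor for the transpose of $\phi^{-1}$. Its product is the transpose of $\Delta$.

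For $\epsilon\in\mathbb{Z}/2$, let
$$\tau_\epsilon(x\otimes y)=(-1)^{|x||y|+\epsilon w(x)w(y)}\,y\otimes x\;.$$
An algebra is \emph{$\epsilon$-commutative} if its product is invariant under $\tau_\epsilon$; this is called $(1,\epsilon)$-commutative in \cite{TBar}. We denote by $A\otimes^\epsilon A'$ the tensor product of algebras in which $\tau_\epsilon$ exchanges the two middle factors. So $\otimes^0$ is the usual graded tensor product $\otimes$.

An exponential functor is $\epsilon$-commutative exactly when $\phi$ carries $\tau_\epsilon$ to the map induced by $V\oplus W\simeq W\oplus V$. Since $\tau_\epsilon$ is its own inverse transpose, duality preserves $\epsilon$-commutativity, and $(A\otimes^\epsilon A')^\sharp=A^\sharp\otimes^\epsilon A'^\sharp$.

\subsection{The K\"unneth formula}
The next two statements are standard, compare \cite[Thm 1.7, Lemma 1.11]{FFSS}.

\begin{lemma}\label{lm-kunneth}
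Let $X$ be an exponential functor concentrated in degree zero. For all functors $G,G'$, the tensor product of extensions followed by the coproduct of $X$ is an isomorphism
$$\E(X,G)\otimes\E(X,G')\xrightarrow{\ \simeq\ }\E(X,G\otimes G')\;.$$
\end{lemma}

\begin{proof}
Absorbing the parameter into $G$ and $G'$, we may replace $\E$ by $\Ext^*$. If $G=S_V$ and $G'=S_W$, then $G\otimes G'=S_{V\oplus W}$. The Yoneda lemma identifies our map with the transpose of $\phi^{-1}:X(V^\vee\oplus W^\vee)\to X(V^\vee)\otimes X(W^\vee)$, so it is bijective. Passing to sums and summands, we get the result for all injective $G,G'$.

In general, take injective coresolutions $J,J'$ of $G,G'$. Then $J\otimes J'$ is an injective coresolution of $G\otimes G'$, and $\Hom(X,J)\otimes\Hom(X,J')\simeq\Hom(X,J\otimes J')$ as complexes. Now take homology.
\end{proof}

If $Y$ is an algebra, the \emph{convolution product} of $\E(X,Y)$ is the map of the lemma for $G=G'=Y$, followed by the product of $Y$.

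\begin{corollary}\label{cor-exp}
If $X^\sharp=Z_m$ and $Y=Z_n$, then $\E(X^{(r)},Y^{(s)})$ is an exponential functor, and it is $\epsilon$-commutative for $\epsilon\equiv m+n \pmod 2$.
\end{corollary}

\begin{proof}
The map $\phi$ is the isomorphism of lemma \ref{lm-kunneth} for $G=(Y^{(s)})_V$ and $G'=(Y^{(s)})_W$, followed by the isomorphism $G\otimes G'\simeq (Y^{(s)})_{V\oplus W}$.

Exchanging two classes $x,y$ in their tensor product gives the sign $(-1)^{|x||y|}$ and flips both $X^{(r)}\otimes X^{(r)}$ and $Y^{(s)}\otimes Y^{(s)}$. A flip leaves the (co)products of $S$ and $\Gamma$ unchanged. For $p$ odd, twisting preserves the parity of weights, so each of $X,Y$ which equals $\Lambda$ contributes the sign $(-1)^{w(x)w(y)}$. For $p=2$ there are no signs.
\end{proof}

\section{Recovering the products}

\begin{definition}
An algebra is \emph{$\epsilon$-standard} if it has the form
$$S(F)\otimes^\epsilon\Lambda(G)\qquad\text{or}\qquad\Gamma(F)\otimes^\epsilon\Lambda(G)\;,$$
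where $F$ and $G$ are sums of twists subject to the following condition. If $p$ is odd, the degrees of $F$ are congruent to $\epsilon$, and those of $G$ to $\epsilon+1$, modulo $2$. If $p=2$, one of $F,G$ is zero.
\end{definition}

\begin{proposition}\label{prop-rigid}
Let $A$ be an $\epsilon$-commutative exponential functor and let $U$ be $\epsilon$-standard. Assume one of the following.
\begin{itemize}
\item[(a)] $A$ and $U$ are isomorphic as graded functors.
\item[(b)] There is an isomorphism $U(\kk)\simeq A(\kk)$ preserving degrees, weights, products and coproducts.
\end{itemize}
Then there is an isomorphism of graded functors $U\simeq A$ which preserves products.
\end{proposition}

\begin{proof}
The hypotheses and the conclusion are stable under duality, so we may assume that $U=S(F)\otimes^\epsilon\Lambda(G)$.

\textbf{Step 1: choice of generators.}
Let $P(A)\subset A(\kk)$ be the space of primitive elements, and let $D(A)\subset A(\kk)$ be spanned by the products of two elements of positive weight. Both depend only on the underlying functor of $A$. Indeed, if $\iota_1,\iota_2:\kk\to\kk^2$ are the two inclusions, then $P(A)$ is the kernel of $A(\iota_1+\iota_2)-A(\iota_1)-A(\iota_2)$. And $D(A)$ is the image under $A(\mathrm{sum})$ of the multiweights $(d,e)$ of $A(\kk^2)$ with $d,e>0$.

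So either hypothesis gives a linear isomorphism $\theta:U(\kk)\to A(\kk)$ which preserves degrees and weights, with $\theta P(U)=P(A)$ and $\theta D(U)=D(A)$. Each summand $I^{(a)}\langle h\rangle$ of $F\oplus G$ provides a primitive generator of $U(\kk)$. We call its image $g$ under $\theta$ a \emph{chosen element}. The chosen elements span $A(\kk)$ modulo $\kk\oplus D(A)$. By induction on the weight, they generate the algebra $A(\kk)$.

\textbf{Step 2: making the generators natural.}
Let $g$ be a chosen element, of weight $q=p^a$. The Yoneda lemma gives a morphism $f_g:\Gamma^q\to A$ with $f_g(v^{\otimes q})=A(v)(g)$, where $v\in V$ is viewed as a map $\kk\to V$. As $g$ is primitive, this expression is additive in $v$. So if $e_1,\dots,e_u$ is the basis of $\kk^u$, then $f_g$ kills
$$(e_1+\dots+e_u)^{\otimes q}-e_1^{\otimes q}-\dots-e_u^{\otimes q}\;,$$
which is the sum of the mixed monomials. These have distinct multiweights, so $f_g$ kills each of them and factors through $I^{(a)}$. Together, the $f_g$ give a morphism of graded functors $F\oplus G\to A$.

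\textbf{Step 3: the relations.}
We claim that this morphism extends to a morphism of algebras $f:U\to A$. If $p$ is odd, all the weights of $F\oplus G$ are odd. By the condition on degrees, the defining relations of $U$ are then instances of $\epsilon$-commutativity, so they hold in $A$. The same is true if $p=2$ and $G=0$.

Suppose $p=2$ and $F=0$. The square of a chosen element lies in $P(A)\cap D(A)$. This intersection is zero, because the primitives of the exterior algebra $U(\kk)$ are exactly $G(\kk)$. Now the image of $G(V)$ in $A(V)$ is spanned by the elements $A(v)(g)$, and squaring is additive in $A(V)$. Hence all elements of this image have square zero, which proves the claim.

\textbf{Step 4: conclusion.}
By step 1, $f_\kk$ is onto. Its source and target have the same finite dimension in each weight, so it is bijective. Since $f$ is natural and multiplicative, the isomorphisms $\phi$ identify $f_{\kk^u}$ with $(f_\kk)^{\otimes u}$. Thus $f$ is an isomorphism.
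\end{proof}

\part{Bar constructions}

We first compute the homology of the iterated bar constructions of $S$. We then describe the same complexes in a way which does not refer to a product.

\section{Iterated bar constructions of the symmetric algebra}

\subsection{Recollections}\label{subsec-barfacts}
Let $R$ be a graded commutative differential graded algebra with weights, with $w_0R=\kk$. The reduced bar construction $\B R$ is spanned by words $[x_1|\dots|x_j]$ in elements of positive weight, a letter $x$ having homological degree $|x|+1$. It is the total normalized complex of the simplicial object $j\mapsto R^{\otimes j}$, whose inner faces multiply two neighbours and whose outer faces apply the augmentation. We use the following formal properties, see \cite{EML} or \cite[Chap.~X]{ML}.
\begin{itemize}
\item[(B1)] The shuffle product $*$ and deconcatenation make $\B R$ a graded commutative differential graded Hopf algebra, naturally in $R$.
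\item[(B2)] The functor $\B$ preserves quasi-isomorphisms.
\item[(B3)] The shuffle product $\B R\otimes\B R'\to\B(R\otimes R')$ is a morphism of Hopf algebras and a quasi-isomorphism (the Eilenberg--Zilber theorem).
\end{itemize}

\subsection{Algebras on one generator}
Given $x$ of positive weight, let $\sigma x$ be a symbol of degree $|x|+1$ and weight $w(x)$, and let $\varphi x$ be a symbol of degree $p|x|+2$ and weight $p\,w(x)$. Exterior generators are primitive, and the basis $(\gamma_j)$ of a divided power algebra on one generator satisfies $\Delta\gamma_j=\sum_i\gamma_i\otimes\gamma_{j-i}$.

\begin{lemma}\label{lm-one}
In each case below, $R$ and $U$ having zero differential, there is a quasi-isomorphism of algebras $U\to\B R$ which preserves coproducts in homology.
\begin{itemize}
\item[(i)] $R=\kk[x]$ with $|x|=0$, and $U=\Lambda(\sigma x)$.
\item[(ii)] $R=\kk[x]/x^2$ with $|x|$ odd or $p=2$, and $U=\Gamma(\sigma x)$.
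\item[(iii)] $R=\kk[x]/x^p$ with $|x|$ even and $p$ odd, and $U=\Gamma(\varphi x)\otimes\Lambda(\sigma x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Define words $c_j$ of length $j$ as follows. In case (i), take only $c_0=[\,]$ and $c_1=[x]$. In case (ii), take $c_j=[x|\dots|x]$. In case (iii), take the word $c_j=[\dots|x^{p-1}|x|x^{p-1}|x]$, whose letters alternate and which ends with $x$.

Neighbouring letters have product zero. So in the bar resolution $R\otimes\B R$ of the $R$-module $\kk$, the boundary of $c_j$ is, up to sign, its first letter times $c_{j-1}$. Thus $\bigoplus_jRc_j$ is a subcomplex, and it is itself a free resolution of $\kk$. Its inclusion is therefore a homotopy equivalence over $R$. Applying $\kk\otimes_R-$, we see that the $c_j$ are cycles whose classes form a basis of $H(\B R)$.

In case (i), $c_1$ is primitive and $c_1*c_1=0$. In case (ii) the shuffles have no signs, so $c_i*c_j=\binom{i+j}{i}c_{i+j}$, and $\Delta c_j=\sum c_i\otimes c_{j-i}$. This settles these two cases.

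In case (iii), put $u_i=c_{2i}$, $v_i=c_{2i+1}$ and $v_{-1}=0$. Let $\alpha$ and $\beta$ be the operators which prefix a word by $x^{p-1}$ and by $x$ respectively. Both have odd degree. Sorting shuffles by their first letter gives
\begin{align*}
u_i*u_j&=\alpha(v_{i-1}*u_j+u_i*v_{j-1})\qquad(i+j>0)\;,\\
v_i*u_j&=\beta(u_i*u_j)-\alpha(v_i*v_{j-1})\;,\\
v_i*v_j&=\beta(u_i*v_j-v_i*u_j)\;.
\end{align*}
By induction on the total length,
$$u_i*u_j=\tbinom{i+j}{i}u_{i+j}\;,\qquad v_i*u_j=\tbinom{i+j}{i}v_{i+j}\;,\qquad v_i*v_j=0\;.$$
Hence $\gamma_j(\varphi x)\mapsto u_j$, $\sigma x\mapsto v_0$ is an isomorphism of algebras from $U$ onto the span of the $c_j$.

The word $v_0$ is primitive. Cutting $u_j$ after an even number of letters gives the terms $u_i\otimes u_{j-i}$. Cutting it after $2i+1$ letters gives a tensor product of two cycles, of which the first has weight $(pi+p-1)w(x)$. The homology in length $2i+1$ is spanned by $v_i$, which has the different weight $(pi+1)w(x)$. So these terms vanish in homology.
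\end{proof}

\subsection{The homology of $\B^nS$}
Define sums of twists $F_n,G_n$ for $n\ge1$, starting from $F_1=0$ and $G_1=I[1]$, by the following rules.
\begin{itemize}
\item A summand $I^{(a)}[c]$ of $G_n$ gives a summand $I^{(a)}[c+1]$ of $F_{n+1}$.
\item If $p$ is odd, a summand $I^{(a)}[c]$ of $F_n$ gives, for each $k\ge0$, a summand $I^{(a+k)}[p^kc+1]$ of $G_{n+1}$ and a summand $I^{(a+k+1)}[p^{k+1}c+2]$ of $F_{n+1}$.
\item If $p=2$, a summand $I^{(a)}[c]$ of $F_n$ gives, for each $k\ge0$, a summand $I^{(a+k)}[2^kc+1]$ of $F_{n+1}$.
\end{itemize}
Put $U_0=S$ and $U_n=\Gamma(F_n)\otimes\Lambda(G_n)$ for $n\ge 1$. These algebras are $0$-standard. We have $U_n=Z_n(I[n])$ for $n\le 2$. For $n=3,4$ the summands are the following, where $k,\ell\ge0$.
\begin{equation}\label{eq-table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & p\text{ odd} & p=2\\ \hline
F_3 & I^{(k+1)}[2p^{k+1}+2] & I^{(k)}[2^{k+1}+1]\\
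G_3 & I^{(k)}[2p^k+1] & \text{none}\\ \hline
F_4 & I^{(k)}[2p^k+2]\ \text{ and} & I^{(k+\ell)}[2^{k+\ell+1}+2^k+1]\\
 & I^{(k+\ell+2)}[2p^{k+\ell+2}+2p^{k+1}+2] & \\
G_4 & I^{(k+\ell+1)}[2p^{k+\ell+1}+2p^k+1] & \text{none}
\end{array}
\end{equation}

\begin{theorem}\label{thm-bar}
For all $n\ge0$, there is an isomorphism of graded functors $H(\B^nS)\simeq U_n$ which preserves products.
\end{theorem}

\begin{proof}
Let $n\ge1$ and $A=H(\B^nS)$. By (B2), (B3) and induction on $n$, the product $\B^nS(V)\otimes\B^nS(W)\to\B^nS(V\oplus W)$ is a quasi-isomorphism. So $A$ is a $0$-commutative exponential functor.

Its coproduct $\Delta$ equals the coproduct $\Delta'$ induced by deconcatenation. Indeed, $(A(\pi_V)\otimes A(\pi_W))\circ\Delta'$ is a morphism of algebras $A(V\oplus W)\to A(V)\otimes A(W)$. By naturality and the counit axiom, it sends $x\in A(V)$ to $x\otimes1$ and $y\in A(W)$ to $1\otimes y$. Hence it is $\phi^{-1}$, and composing with $A(\mathrm{diag})$ gives $\Delta'=\Delta$.

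By proposition \ref{prop-rigid}(b), it now suffices to find a quasi-isomorphism of algebras $U_n(\kk)\to\B^nS(\kk)$ which preserves weights, and preserves coproducts in homology. For $n=1$ this is lemma \ref{lm-one}(i). Assume it is given for $n$. Lucas' congruence for binomial coefficients gives an isomorphism of algebras
$$\Gamma(y)\simeq\bigotimes_{k\ge0}\kk[y_k]/y_k^p\;,\qquad y_k=\gamma_{p^k}(y)\;.$$
So the algebra $U_n(\kk)$ is a tensor product of algebras $R_\lambda$ of types (ii) and (iii), of which only finitely many matter in a given weight. The rules defining $F_{n+1}$ and $G_{n+1}$ list the generators which lemma \ref{lm-one} attaches to the $R_\lambda$. We obtain quasi-isomorphisms of algebras
$$U_{n+1}(\kk)\longrightarrow\bigotimes_\lambda\B R_\lambda\longrightarrow\B\big(U_n(\kk)\big)\longrightarrow\B^{n+1}S(\kk)\;.$$
The first one preserves coproducts in homology by the lemma. The other two are morphisms of Hopf algebras by (B3) and (B1).
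\end{proof}

\begin{remark}
In weight $d$, the complex $\B^2S$ vanishes above degree $2d$. So its cycles of top degree give a quasi-isomorphism of algebras $\Gamma(I[2])\to\B^2S$, and the homology of $\B^n\Gamma(I[2])$ is $U_{n+2}$. This is \cite[Thm 10.14]{TBar}. Our rules amount to prefixing Cartan's admissible words by $\sigma$, $\sigma\gamma_p^k$ or $\varphi_p\gamma_p^k$.
\end{remark}

\section{Bar constructions without products}

Let $K$ be the nerve of the additive group of $\kk$. It is the simplicial vector space with $K_j=\kk^j$, whose inner faces add two neighbouring coordinates, whose outer faces drop a coordinate, and whose degeneracies insert a zero. For a bounded complex of functors $C$, let $LC$ be the total normalized complex of the simplicial object $j\mapsto C_{K_j}$.

\begin{lemma}\label{lm-L}
The construction $L$ has the following properties.
\begin{itemize}
\item[(i)] In weight $d$, only the simplicial degrees $j\le d$ contribute to $LC$. The functor $L$ preserves boundedness, quasi-isomorphisms and complexes of injectives.
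\item[(ii)] It commutes with shifts, with $\HH(F,-)$, and with precomposition by a finite sum of twists of even degrees.
\item[(iii)] There is a quasi-isomorphism $\B^nS\to L^nS$ for all $n\ge 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The normalized term of simplicial degree $j$ is the direct summand of $C(V^{\oplus j})$ formed by the multiweights whose $j$ entries are all positive. It is exact in $C$, injective if $C$ is, and zero in weights less than $j$.

(ii) The case of shifts is clear, and $\HH(F,C_{K_j})=\HH(F,C)_{K_j}$. A sum of twists $T$ is an additive functor and the structure maps of $K$ are integer matrices, so $T(K\otimes V)\simeq K\otimes T(V)$ as simplicial objects.

(iii) Let $R=\B^nS$. The $j$ inclusions of $V$ in $V^{\oplus j}$ and the product give maps $R(V)^{\otimes j}\to R(V^{\oplus j})$, which commute with faces and degeneracies. They are quasi-isomorphisms since $H(R)$ is an exponential functor. So we get a quasi-isomorphism $\B R\to LR$, and we conclude by (i) and induction on $n$.
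\end{proof}

\begin{corollary}\label{cor-L}
For $m\in\{0,1,2\}$ there is a quasi-isomorphism $Z_m^d[md]\to L^mS^d$. For all $n\ge0$, there is an isomorphism of graded functors
$$H(L^nZ_m^d)\simeq (w_dU_{m+n})\langle md\rangle\;.$$
\end{corollary}

\begin{proof}
By lemma \ref{lm-L} and theorem \ref{thm-bar}, the complex $L^mS^d$ vanishes above degree $md$ and has homology $w_dU_m=Z_m^d[md]$. The inclusion of its cycles of degree $md$ is the required quasi-isomorphism. Applying $L^n$ to it gives $H(L^nZ^d_m)[md]\simeq H(L^{m+n}S^d)\simeq w_dU_{m+n}$.
\end{proof}

\part{Twisted functors}

In this part we build an injective coresolution of $S^{(s)}$. Applying $L^n$ to it gives formula \eqref{eq-main}.

\section{Coresolutions of twisted symmetric powers}

\subsection{The first twist}
By a \emph{$p$-complex} we mean a graded object $M=\bigoplus_{j\ge0}M^j$ with an endomorphism $\delta$ of degree one such that $\delta^p=0$. A tensor product of $p$-complexes carries the operator $\delta\otimes1+1\otimes\delta$, without signs. The \emph{contraction} of $M$ is the cochain complex
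$$cM:\quad M^0\xrightarrow{\delta}M^1\xrightarrow{\delta^{p-1}}M^p\xrightarrow{\delta}M^{p+1}\xrightarrow{\delta^{p-1}}M^{2p}\to\cdots$$
in which $M^{pj}$ has degree $2j$ and $M^{pj+1}$ has degree $2j+1$. Contraction is an exact functor.

Let $N$ be the $p$-complex with basis $x_0,\dots,x_{p-1}$, where $x_j$ has degree $j$, $\delta x_j=x_{j+1}$ for $j<p-1$, and $\delta x_{p-1}=0$. Extend $\delta\otimes 1$ to a derivation of $S_N(V)=S(N\otimes V)$. Its $p$-th power is a derivation which vanishes on generators, so $S_N$ is a $p$-complex of functors. As a graded functor,
\begin{equation}\label{eq-SN}
S_N=\bigoplus_{\mu\in\mathbb{N}^p}S^{\mu_0}\otimes\dots\otimes S^{\mu_{p-1}}\;,
\end{equation}
where the summand indexed by $\mu$ has degree $\sum_jj\mu_j$.

\begin{proposition}[Troesch \cite{Tr}]\label{prop-troesch}
The complex $c(S_N)$ is a coresolution of $S^{(1)}$.
\end{proposition}

\begin{proof}
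Let $M$ be a finite dimensional $p$-complex.

\textbf{Step 1: $c(\Lambda^iN\otimes M)$ is acyclic for $0<i<p$.}
A copy of $N$ with degrees raised by some $a\ge0$ occupies $p$ consecutive degrees. Exactly two of them survive in its contraction, and the differential maps one isomorphically onto the other. So this contraction is acyclic. Now $M$ has a filtration by $p$-complexes with one dimensional quotients, so $N\otimes M$ is filtered by such copies of $N$, and $c(N\otimes M)$ is acyclic. For $0<i<p$, the $p$-complex $\Lambda^iN$ is a direct summand of $N^{\otimes i}$, and the claim follows.

\textbf{Step 2: periodicity.}
For $d>0$, the Koszul complex
$$0\to\Lambda^pN\otimes S^{d-p}N\to\dots\to\Lambda^1N\otimes S^{d-1}N\to S^dN\to0$$
is an exact sequence of $p$-complexes, where negative symmetric powers are zero. Tensor it with $M$ and contract. The $p-1$ middle terms become acyclic by step 1. So for all $h\in\mathbb{Z}$,
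\begin{equation}\label{eq-period}
H^h\,c(S^dN\otimes M)\simeq H^{h+p-1}\,c(S^{d-p}N\otimes\Lambda^pN\otimes M)\;.
\end{equation}

\textbf{Step 3: conclusion.}
The $p$-complex $S_N(\kk^u)$ is the direct sum of the $p$-complexes $M_\lambda=S^{\lambda_1}N\otimes\dots\otimes S^{\lambda_u}N$. Apply \eqref{eq-period} repeatedly to each factor. If some $\lambda_i$ is not divisible by $p$, we reach a negative symmetric power, so $cM_\lambda$ is acyclic. Otherwise, writing $\sum\lambda_i=pe$, we get
$$H^h(cM_\lambda)\simeq H^{h+e(p-1)}\,c\big((\Lambda^pN)^{\otimes e}\big)\;.$$
Here $(\Lambda^pN)^{\otimes e}$ is a line in degree $ep(p-1)/2$, which the contraction places in degree $e(p-1)$. (For $p=2$, contraction changes nothing.) So the homology of $cM_\lambda$ is a line in degree zero. It must be all of $M_\lambda^0$, which is the line spanned by the monomial of exponent $\lambda$ in $S(\kk^u)$.

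Thus the homology of $c(S_N)$ is concentrated in degree zero, where it is the subfunctor of $S$ spanned by $p$-th powers. This subfunctor is $S^{(1)}$.
\end{proof}

\subsection{Higher twists}

\begin{lemma}\label{lm-cone}
Let $0\to F\to C^0\to\dots\to C^u\to0$ be exact, and let $J(j)$ be a bounded injective coresolution of $C^j$ for each $j$. Then $F$ has an injective coresolution whose underlying graded functor is $\bigoplus_jJ(j)\langle j\rangle$.
\end{lemma}

\begin{proof}
This is clear for $u=0$. By induction on $u$, the functor $C^0/F$ has an injective coresolution $J'$ with underlying graded functor $\bigoplus_{j\ge1}J(j)\langle j-1\rangle$. Lift $C^0\to C^0/F$ to a chain map $J(0)\to J'$. Its shifted mapping cone $J(0)\oplus J'\langle1\rangle$ is a coresolution of $F$.
\end{proof}

\begin{proposition}\label{prop-J}
Let $X$ be an exponential functor concentrated in degree zero, and let $0\le s\le r$. Put
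$$T_s=\bigoplus_{0\le i<p^s}I^{(r)}\langle2ip^{r-s}\rangle\;.$$
Then $S^{(s)}$ has a bounded injective coresolution $J$ such that the complex $\HH(X^{(r)},J)$ is isomorphic to $X^\sharp(T_s)$ with zero differential.
\end{proposition}

\begin{proof}
Since $X^\sharp(T_s)$ lies in even degrees, an isomorphism of graded functors is enough. We fix $r$ and use induction on $s$. For $s=0$, take $J=S$.

Let $J$ be given for some $s<r$, and let $J_e$ be its summand which coresolves $S^{e\,(s)}$. Comparing weights, we see that $\HH(X^{(r)},J_e)$ is $(w_\nu X^\sharp)(T_s)$ if $e=p^{r-s}\nu$, and is zero if $p^{r-s}$ does not divide $e$.

By proposition \ref{prop-troesch}, the complex $c(S_N)\circ I^{(s)}$ is a bounded coresolution of $S^{(s+1)}$. By \eqref{eq-SN}, its terms are sums of functors $S^{\mu_0\,(s)}\otimes\dots\otimes S^{\mu_{p-1}\,(s)}$, and such a functor has the injective coresolution $J_\mu=J_{\mu_0}\otimes\dots\otimes J_{\mu_{p-1}}$. Lemma \ref{lm-cone}, applied in each weight, gives a bounded injective coresolution $J'$ of $S^{(s+1)}$ which is, as a graded functor, a sum of shifts of the $J_\mu$.

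By lemma \ref{lm-kunneth}, $\HH(X^{(r)},J_\mu)\simeq\bigotimes_j\HH(X^{(r)},J_{\mu_j})$. This vanishes unless $\mu=p^{r-s}\nu$ for some $\nu\in\mathbb{N}^p$. For such a $\mu$, the integer $\sum j\mu_j$ is divisible by $p$, because $s<r$. So the summand indexed by $\mu$ does occur in the contraction, in degree $2p^{r-s-1}\sum j\nu_j$. Using \eqref{eq-shift} and the exponential property of $X^\sharp$, we obtain
\begin{align*}
\HH(X^{(r)},J')&\simeq\bigoplus_{\nu\in\mathbb{N}^p}\ \bigotimes_{0\le j<p}(w_{\nu_j}X^\sharp)(T_s)\langle2jp^{r-s-1}\nu_j\rangle\\
&\simeq X^\sharp\Big(\bigoplus_{0\le j<p}T_s\langle2jp^{r-s-1}\rangle\Big)=X^\sharp(T_{s+1})\;.\qedhere
\end{align*}
\end{proof}

\section{Final results}

\subsection{Statements}
Let $s,t\ge0$. We describe the algebras $\E(X^{(t+s)},Y^{(s)})$. The case where the target is more twisted than the source follows from the duality $\E(X^{(r)},Y^{(s)})\simeq\E(Y^{\sharp\,(s)},X^{\sharp\,(r)})$. In both theorems, the isomorphisms are isomorphisms of graded strict polynomial functors which preserve products.

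\begin{theorem}\label{thm-main}
Let $\kk$ be a field of characteristic $p>0$. Let $X^\sharp=Z_m$ and $Y=Z_n$, let $\epsilon\equiv m+n\pmod2$, and put
$$T=\bigoplus_{0\le i<p^s}I^{(t+s)}\big\langle(2i+n)p^t+m\big\rangle\;.$$
If $m=n=0$, then $\E(X^{(t+s)},Y^{(s)})\simeq S(T)$. In the eight other cases,
$$\E(X^{(t+s)},Y^{(s)})\simeq\Gamma\big(F_{m+n}(T)\big)\otimes^\epsilon\Lambda\big(G_{m+n}(T)\big)\;.$$
\end{theorem}

To write out the cases, we abbreviate $\bigoplus I^{(a+t+s)}\langle h\rangle$ by $\{a\,;h\}$. The sum runs over $0\le i<p^s$, and over all values $k\ge0$ and $\ell\ge0$ of those of the letters $k,\ell$ which appear between the braces.

\begin{theorem}[{Touz\'e \cite[Thms 15.1--15.4]{TBar}}]\label{thm-explicit}
Let $\kk$ be a field of characteristic $p>0$.

\noindent\textup{(1)} For every exponential functor $X$ concentrated in degree zero,
$$\E(X^{(t+s)},S^{(s)})\simeq X^\sharp\{0\,;2ip^t\}\;.$$
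\textup{(2)} For all $p$,
\begin{align*}
\E(\Gamma^{(t+s)},\Lambda^{(s)})&\simeq\Lambda\{0\,;(2i+1)p^t-1\}\;,\\
\E(\Lambda^{(t+s)},\Lambda^{(s)})&\simeq\Gamma\{0\,;(2i+1)p^t-1\}\;,\\
\E(\Gamma^{(t+s)},\Gamma^{(s)})&\simeq\Gamma\{0\,;(2i+2)p^t-2\}\;.
\end{align*}
\textup{(3)} For $p=2$,
\begin{align*}
\E(S^{(t+s)},\Lambda^{(s)})&\simeq\Gamma\{k\,;(2i+1)p^{k+t}-1\}\;,\\
\E(\Lambda^{(t+s)},\Gamma^{(s)})&\simeq\Gamma\{k\,;(2i+2)p^{k+t}-p^k-1\}\;,\\
\E(S^{(t+s)},\Gamma^{(s)})&\simeq\Gamma\{k+\ell\,;(2i+2)p^{k+\ell+t}-p^k-1\}\;.
\end{align*}
\textup{(4)} For $p$ odd,
\begin{align*}
\E(S^{(t+s)},\Lambda^{(s)})\simeq{}&\Lambda\{k\,;(2i+1)p^{k+t}-1\}\\
&\otimes^1\Gamma\{k+1\,;(2i+1)p^{k+1+t}-2\}\;,\\
\E(\Lambda^{(t+s)},\Gamma^{(s)})\simeq{}&\Lambda\{k\,;(2i+2)p^{k+t}-p^k-1\}\\
&\otimes^1\Gamma\{k+1\,;(2i+2)p^{k+1+t}-p^{k+1}-2\}\;,\\
\E(S^{(t+s)},\Gamma^{(s)})\simeq{}&\Gamma\{k\,;(2i+2)p^{k+t}-2\}\\
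&\otimes\Lambda\{k+\ell+1\,;(2i+2)p^{k+\ell+1+t}-2p^k-1\}\\
&\otimes\Gamma\{k+\ell+2\,;(2i+2)p^{k+\ell+2+t}-2p^{k+1}-2\}\;.
\end{align*}
\end{theorem}

\begin{remark}
In \cite{TBar}, the first two formulas of (4) have ${}^{\mathrm t}\Gamma$ in place of $\Gamma$. Here ${}^{\mathrm t}A$ is the algebra $A$ with its product multiplied by $(-1)^{w(x)w(y)}$. The two statements are equivalent: since $\binom{d+e}{2}=\binom d2+\binom e2+de$, multiplication by $(-1)^{\binom d2}$ in weight $d$ is a natural isomorphism of algebras $A\simeq{}^{\mathrm t}A$.
\end{remark}

\subsection{Proof of theorems \ref{thm-main} and \ref{thm-explicit}}
Put $r=t+s$.

\textbf{Step 1: the underlying functor.}
Fix $d\ge0$ and let $e=p^td$. Let $J$ be the coresolution of proposition \ref{prop-J}, and let $J_e$ be its summand which coresolves $S^{e\,(s)}$. By lemma \ref{lm-L} and corollary \ref{cor-L}, there are quasi-isomorphisms
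$$Y^{e\,(s)}[ne]\longrightarrow(L^nS^e)^{(s)}\simeq L^n(S^{e\,(s)})\longrightarrow L^nJ_e\;,$$
and $L^nJ_e$ is a complex of injectives which vanishes above homological degree $ne$. So $(L^nJ_e)\langle ne\rangle$ is an injective coresolution of $Y^{e\,(s)}$. Therefore
\begin{align*}
\E(X^{d\,(r)},Y^{e\,(s)})&\simeq H\big(L^n\,\HH(X^{(r)},J_e)\big)\langle ne\rangle&&\text{by lemma \ref{lm-L}(ii),}\\
&\simeq H\big(L^n(Z_m^d(T_s))\big)\langle ne\rangle&&\text{by proposition \ref{prop-J},}\\
&\simeq\big(H(L^nZ_m^d)\big)(T_s)\langle ne\rangle&&\text{by lemma \ref{lm-L}(ii),}\\
&\simeq(w_dU_{m+n})(T_s)\langle ne+md\rangle&&\text{by corollary \ref{cor-L}.}
\end{align*}
As $T=T_s\langle np^t+m\rangle$, the last term is $(w_dU_{m+n})(T)$ by \eqref{eq-shift}. Summing over $d$ proves \eqref{eq-main}.

\textbf{Step 2: the products.}
By \eqref{eq-shift}, evaluation on $T$ turns a summand $I^{(a)}[c]$ of $F_{m+n}$ or $G_{m+n}$ into
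\begin{equation}\label{eq-gen}
\{a\,;\,(2i+n)p^{a+t}+mp^a-c\}\;.
\end{equation}
For $p$ odd, these degrees are congruent to $\epsilon+c$ modulo $2$, and $c$ is even in $F_{m+n}$ and odd in $G_{m+n}$. For $p=2$, one of $F_{m+n}$ and $G_{m+n}$ is zero. If $m=n=0$, the degrees of $T$ are even. So in all cases the algebra announced in theorem \ref{thm-main} is $\epsilon$-standard. Its underlying graded functor is $U_{m+n}(T)$. Theorem \ref{thm-main} now follows from step 1, corollary \ref{cor-exp} and proposition \ref{prop-rigid}(a).

\textbf{Step 3: the explicit formulas.}
If $m+n\le2$, then $U_{m+n}=Z_{m+n}(I[m+n])$. Formula \eqref{eq-gen} with $a=0$ and $c=m+n$ gives part (2) of theorem \ref{thm-explicit}, and part (1) for $X=\Gamma,\Lambda,S$. Substituting table \eqref{eq-table} into \eqref{eq-gen}, for $(m,n)=(2,1)$, $(1,2)$ and $(2,2)$, gives parts (3) and (4).

\textbf{Step 4: part (1) for an arbitrary $X$.}
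We deduce it from the case $X=\Gamma$, by an exactness argument of the kind used in \cite[Section 5]{TTr}. Let $E$ be the graded vector space $T_s(\kk)$. For a functor $F$, put
$$\Phi(F)=\Ext^*(F^{(r)},S^{(s)})\;,\qquad\Psi(F)=F^\sharp(E)\;.$$
Both come with pairings $\Phi(F)\otimes\Phi(F')\to\Phi(F\otimes F')$ and $\Psi(F)\otimes\Psi(F')\to\Psi(F\otimes F')$. For $W=V^{(r)}$ we have $(X^W)^{(r)}=(X^{(r)})^V$, so that
$$\Phi(X^W)=\E(X^{(r)},S^{(s)})(V)\;,\qquad\Psi(X^W)=X^\sharp(E\otimes V^{(r)})\;.$$
On both sides, the product is the pairing followed by the coproduct of $X^W$. So it suffices to find a natural isomorphism $\Phi\simeq\Psi$ compatible with the pairings.

The functor $\Psi$ is exact, and so is $\Phi$. Indeed, let $J$ be given by proposition \ref{prop-J} for $X=\Gamma$. The complex $\Hom(F^{(r)},J)$ vanishes in odd degrees when $F=\Gamma^{d,W}$. Every $F$ is a quotient of a sum of such functors, so the same holds for every $F$. Hence $\Phi(F)=\Hom(F^{(r)},J)$, which is exact in $F$.

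The case $X=\Gamma$ gives isomorphisms $\Phi(\Gamma^{d,W})\simeq\Psi(\Gamma^{d,W})$ of strict polynomial functors of $V$. They commute with all morphisms $\Gamma^{d,W'}\to\Gamma^{d,W}$, where $W'=V'^{(r)}$, because the map
$$\Gamma^{dp^r}\big(\Hom_\kk(V,V')\big)\to\Gamma^d\big(\Hom_\kk(V,V')^{(r)}\big)=\Hom(\Gamma^{d,W'},\Gamma^{d,W})$$
is onto, being dual to the inclusion $S^{d\,(r)}\subset S^{dp^r}$. By projective presentations, they extend to a natural isomorphism $\Phi\simeq\Psi$.

For $F=\Gamma^W$ and $F'=\Gamma^{W'}$ we have $F\otimes F'=\Gamma^{W\oplus W'}$, and the two pairings are the isomorphisms $\phi$ of the exponential functors $\E(\Gamma^{(r)},S^{(s)})$ and $S(T_s)$. They agree, since the isomorphism for $X=\Gamma$ preserves products. For general $F,F'$, choose surjections $P\to F$ and $P'\to F'$ from sums of functors $\Gamma^{d,W}$. Then $\Psi(F\otimes F')\to\Psi(P\otimes P')$ is injective, so the pairings agree for $F,F'$ as well. This completes the proof. \qed

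\subsection{Comparison with earlier proofs}

\subsubsection{Frobenius twists}
In \cite{TBar}, twists are removed by a d\'ecalage formula, the twisting spectral sequence and a collapse theorem. The last two come from \cite{TTr}, and rely on Troesch's complexes for all twists. The later theorem of \cite{Ch2,TUniv} makes the spectral sequence unnecessary. It is a formality theorem for the derived adjoint of twisting, and takes the extensions between twisted divided powers and twisted symmetric powers as its input. Here both the input and the formality theorem are replaced by propositions \ref{prop-troesch} and \ref{prop-J}. This is possible because $\Lambda$ and $\Gamma$ are obtained from $S$ by linear maps of the parameter, and such maps act on any coresolution of $S^{(s)}$. The argument does not give the general theorem of \cite{Ch2,TUniv}.

\subsubsection{Bar homology}
In \cite{TBar}, theorem \ref{thm-bar} is derived from Cartan's theorem, through a comparison with group algebras, a classification of strict polynomial structures, a study of the weights of homology operations and a base change. Here the computation is lemma \ref{lm-one}, and functoriality is supplied by proposition \ref{prop-rigid}(b).

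\subsubsection{Products}
The regrading functors and the four splitting results of \cite{TBar} are replaced by proposition \ref{prop-rigid}(a). The general uniqueness theorem of \cite{TExp} covers far more exponential functors. It is stated for graded commutative ones over a perfect field, and its proof uses Dieudonn\'e modules and a classification of indecomposable objects. For free and cofree algebras, primitive elements and a dimension count are enough, over any field and for both commutation rules.

\begin{thebibliography}{99}

\bibitem{A} K. Akin, \emph{Extensions of symmetric tensors by alternating tensors}, J. Algebra 121 (1989), 358--363.

\bibitem{AF} G. Almkvist, R. Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\mathbb{Z}/p\mathbb{Z}$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. 641, Springer, 1978, 1--111.

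\bibitem{BLPRZ} I. Bobkova, A. Lindenstrauss, K. Poirier, B. Richter, I. Zakharevich, \emph{On the higher topological Hochschild homology of $\mathbb{F}_p$ and commutative $\mathbb{F}_p$-group algebras}, arXiv:1312.6378.

\bibitem{Cartan} H. Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem{Ch1} M. Cha{\l}upnik, \emph{Koszul duality and extensions of exponential functors}, Adv. Math. 218 (2008), 969--982.

\bibitem{Ch2} M. Cha{\l}upnik, \emph{Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. 2015, no. 20, 10017--10040.

\bibitem{DP} A. Dold, D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem{EML} S. Eilenberg, S. Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. 58 (1953), 55--106.

\bibitem{FFSS} V. Franjou, E. Friedlander, A. Scorichenko, A. Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999), 663--728.

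\bibitem{FS} E. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem{ML} S. Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem{TTr} A. Touz\'e, \emph{Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 53--99; arXiv:1005.3133.

\bibitem{TRingel} A. Touz\'e, \emph{Ringel duality and derivatives of non-additive functors}, J. Pure Appl. Algebra 217 (2013), 1642--1673; arXiv:1103.4580.

\bibitem{TUniv} A. Touz\'e, \emph{A construction of the universal classes for algebraic groups with the twisting spectral sequence}, Transform. Groups 18 (2013), 539--556.

\bibitem{TBar} A. Touz\'e, \emph{Bar complexes and extensions of classical exponential functors}, Ann. Inst. Fourier 64 (2014), 2563--2637; arXiv:1012.2724.

\bibitem{TExp} A. Touz\'e, \emph{On the structure of graded commutative exponential functors}, arXiv:1810.01623.

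\bibitem{Tr} A. Troesch, \emph{Une r\'esolution injective des puissances sym\'etriques tordues}, Ann. Inst. Fourier 55 (2005), 1587--1634.

\bibitem{vdK} W. van der Kallen, \emph{Lectures on bifunctors and finite generation of rational cohomology algebras}, arXiv:1208.3097.

\end{thebibliography}

\end{document}
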